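\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\ob}{\overline{\omega}}

\title{On divisors of square zero on very general abelian varieties: short proofs of two theorems of Voisin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem that, on a very general abelian variety of dimension $\geq4$ or a very general Jacobian of genus $4$, only the torsion points of $\Pic^0$ have square zero in the Chow ring. A Wronskian computation replaces the Ax--Schanuel theorem, and the argument applies to Jacobians of every genus $\geq4$. We also simplify the proof of her theorem, conjectured by Pirola, describing the rational sections of the Kummer fibration over $\mathcal{M}_4$.
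\end{abstract}

\section{Introduction}
Let $A$ be a complex abelian variety. Products of homologically trivial divisors in the Chow ring of $A$ have been studied since the work of Bloch \cite{bloch} and Beauville \cite{beauville}. The first case to understand is the equation $D^2=0$ in $\CH^2(A)$, for $D\in\Pic^0(A)$. Voisin showed in \cite{voisinab} that it has only countably many solutions when $A$ is very general of dimension $\geq3$, and the abelian varieties with more solutions were investigated by Colombo, Naranjo and Pirola \cite{cnp}. In \cite{voisin}, Voisin determined the solutions for very general $A$ of dimension $\geq4$.

For a smooth projective curve $C$ of genus $g$, we identify $\Pic^0(C)$, $\Pic^0(C^{(2)})$ and $\Pic^0(J(C))$ as usual. The various squares of a divisor compare as follows (cf.\ \cite[Lemma 1.1]{voisin}).

\begin{lemm}\label{lecompare}
Let $D,D'\in\Pic^0(C)$ and $\lambda\in\QQ$. If $D\times D=\lambda\,D'\times D'$ in $\CH^2(C\times C)_\QQ$, then $D^2=\lambda D'^2$ in $\CH^2(J(C))_\QQ$. In particular, if $D^2$ vanishes in $\CH^2(C^{(2)})_\QQ$, it vanishes in $\CH^2(J(C))_\QQ$.
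\end{lemm}
\begin{proof}
Pull-back by the generically finite surjection $C^g\rightarrow J(C)$ is injective on rational Chow groups, and sends $D^2$ to $2\sum_{i<j}{\rm pr}_{ij}^*(D\times D)$. The pull-back of $D^2$ from $C^{(2)}$ to $C\times C$ is $2\,D\times D$.
\end{proof}

Our main purpose is to give a simple proof of the following statement.

\begin{theo}\label{theomain}
Let $g\geq4$.

(i) If $A$ is a very general abelian variety of dimension $g$, every $D\in\Pic^0(A)$ with $D^2=0$ in $\CH^2(A)_\QQ$ is torsion.

(ii) If $C$ is a very general curve of genus $g$, every $D\in\Pic^0(C)$ with $D^2=0$ in $\CH^2(J(C))_\QQ$, or in $\CH^2(C^{(2)})_\QQ$, is torsion.
\end{theo}

Part (i) and the case $g=4$ of (ii) are \cite[Theorem 1.2]{voisin}. The case $g\geq5$ of (ii) is left open in \cite[Remark 1.4]{voisin}; here it needs no additional argument. Both parts fail for $g=3$ (see Remark \ref{remag3}).

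Voisin applied her theorem to a question of Pirola. A general curve of genus $4$ has two trigonal pencils $h_1,h_2$. Their difference $\gamma_P=h_1-h_2$, first studied by Griffiths \cite{griffiths}, is defined up to sign. It thus gives a rational section of $J/\pm{\rm Id}\rightarrow\mathcal{M}_4$, where $J$ is the universal Jacobian.

\begin{theo}\label{theopirola} {\rm (\cite[Theorem 1.7]{voisin})}
Every rational section of $J/\pm{\rm Id}\rightarrow\mathcal{M}_4$ is an integral multiple of $\gamma_P$.
\end{theo}

The sections which lift to $J$ over the double cover ordering the two pencils had been determined earlier by Xue \cite{xue}. We reprove Theorem \ref{theopirola} in Section \ref{secpirola}. No result of \cite{voisin} or of the companion paper \cite{verni} is assumed.

\subsection{Strategy of the proofs}
We keep the plan of \cite{voisin}, which rests on the infinitesimal invariants of \cite{griffiths}, \cite{voisinsurf}. A family of divisors $D$ over a cover $M$ of the moduli space has a derivative $\omega$, a closed $1$-form on $M$ with values in the degree $1$ cohomology of the fibers. When $D^2=0$, one shows that $\omega$ can be chosen of rank $\leq1$, and then that it vanishes. The proof is simplified in three places.

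\begin{enumerate}
\item We read $\omega$ off the algebraic de Rham class of $D$, so it is global and algebraic from the start. Local lifts of normal functions, their uniqueness, and the moduli of line bundles with connection are not needed.

\item We evaluate the invariant of $D^2$ only on pairs of rank $1$ deformations, as Green and Griffiths did for another cycle in \cite{gg} (see also \cite[Lemma 6.1]{verni}). The invariant of $D$ attaches a line to each point of $\PP^{g-1}$, or of the canonical curve, and $D^2=0$ forces these lines to meet pairwise. They are therefore concurrent. This replaces the two cohomological studies on Grassmannians in \cite[Section 3.1]{voisin}.

\item The vanishing of closed forms of rank $1$ is obtained in \cite[Proposition 3.16]{voisin}, by an argument credited to Baldi, from the Ax--Schanuel theorem of \cite{bcfn}. We observe instead that a local primitive of $\omega$ traces a curve in $\CC^{2g}$, whose classical equi-affine curvatures are algebraic functions on $M$. If they are all constant, the monodromy is reducible. If one of them is not, the monodromy is trivial on its level sets. Both are impossible.
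\end{enumerate}

The use of Hopf's lemma in Lemma \ref{lehopf} is taken from \cite[Claim 3.13]{voisin}. For Theorem \ref{theopirola}, we start, as Voisin does, from a relation $\gamma^2=\lambda\gamma_P^2$, and we end with her rationality argument for $\sqrt\lambda$. In between, the representation theory and the explicit example of \cite[Section 4.1]{voisin} are replaced by the geometry of the tangent lines to the canonical curve.

\section{A review of infinitesimal invariants}\label{secreview}
Let $g\geq4$ and let $S$ be a connected fine moduli space, with level structure, either of abelian varieties of dimension $g$ with a polarization of given type (case (i)), or of nonhyperelliptic curves of genus $g$ (case (ii)). Let $M$ be a connected affine variety, \'etale over $S$, and let $\pi:J\rightarrow M$ be the universal abelian variety or Jacobian. By \emph{shrinking} $M$ we mean replacing it by a connected affine variety \'etale over it.

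We write $\cH^q$ and $\cH^{p,q}$ for the algebraic de Rham and Hodge bundles, $\nabla$ for the Gauss--Manin connection, and $\nb:\cH^{1,0}\rightarrow\Omega_M\otimes\cH^{0,1}$ for the induced linear map. The symbol $\Gamma$ denotes algebraic sections over $M$. The image of $\omega\in\Gamma(\Omega_M\otimes\cH^1)$ in $\Gamma(\Omega_M\otimes\cH^{0,1})$ is denoted by $\ob$, and $\omega$ is \emph{closed} if $\nabla\omega=0$. We use two standard facts about these families.

\medskip
(A) The local system $R^1\pi_*\CC$ is irreducible. Indeed, the monodromy group over $S$ is an arithmetic subgroup of ${\rm Sp}(2g)$, and the image of $\pi_1(M)$ has finite index in $\pi_1(S)$.

\medskip
(B) Let $m\in M$ and $V=\cH^{1,0}_m$, so that $\cH^{0,1}_m=V^*$ by the polarization. Let $\PP(V^*)$ be the space of lines in $V^*$. Let $X\subset\PP(V^*)$ be the whole space in case (i), and the canonical curve in case (ii). Then
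$$V=H^0(X,\cO(1)),\qquad \Omega_{M,m}=H^0(X,\cO(2)),\qquad \langle\nb v,w\rangle=vw\quad(v,w\in V).$$

By (B), an element $\phi\in\Omega_{M,m}\otimes V^*$ is a quadratic map $x\mapsto\phi(x)\in V^*$ on the cone $\widehat X\subset V^*$ over $X$, and $\nb v$ is the map $x\mapsto v(x)x$. Thus
$$\ell_\phi(x):=x\wedge\phi(x)\in{\textstyle\bigwedge^2}V^*$$
depends only on $\phi$ modulo $\nb V$. When nonzero, it represents a line of $\PP(V^*)$ through $x$.

\medskip
Let $\iota=-{\rm Id}_J$. We call a class on $J$ \emph{odd} if $\iota^*$ changes its sign, and we denote odd parts by a superscript $-$. Let $L^p\Omega_J^k=\pi^*\Omega_M^p\wedge\Omega_J^{k-p}$.

\begin{lemm}\label{lederham}
There is a natural isomorphism
$$\mathbb{H}^2(J,\Omega_J^{\geq1})^-\cong\{\omega\in\Gamma(\Omega_M\otimes\cH^1),\ \nabla\omega=0\}/\nabla\Gamma(\cH^{1,0}).$$
The class represented by $\omega$ has the same image in $H^1(J,\Omega_J)$ as $\ob\in H^1(J,\pi^*\Omega_M)$.
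\end{lemm}
\begin{proof}
As $M$ is affine, the spectral sequence of the filtration $L$ on the algebraic complex $\Omega_J^{\geq1}$ has $E_1^{p,q}=\Gamma(\Omega_M^p\otimes F^{1-p}\cH^q)$, and $d_1=\nabla$ by \cite{katzoda}. The involution acts on the $q$-th row by $(-1)^q$. The only odd term of total degree $2$ is thus $E_2^{1,1}$, and $d_2:E_2^{1,1}\rightarrow E_2^{3,0}$ vanishes by parity. The last assertion is functoriality for the filtered map $\Omega_J^{\geq1}\rightarrow\Omega_J[-1]$.
\end{proof}

For an odd $D\in\Pic(J)$, we choose a closed form $\omega_D$ representing $c_1(D)\in\mathbb{H}^2(J,\Omega_J^{\geq1})^-$. The class of $\ob_D$ modulo $\nb\cH^{1,0}$ is the infinitesimal invariant of $D$. At a given point $m$, we write $\phi_D=\ob_D(m)$ and $\ell_D=\ell_{\phi_D}$. Mapping to de Rham cohomology, we get for odd divisors $D_i$ and $\mu_i\in\CC$
\begin{equation}\label{eqclass}
\sum\mu_i\,\omega_{D_i}\in\nabla\Gamma(\cH^{1,0})\quad\Longrightarrow\quad\sum\mu_i[D_i]=0\ \ {\rm in}\ H^2(J,\CC).
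\end{equation}

\begin{lemm}\label{letorsion}
If $D\in\Pic(J)$ and $[D]=0$ in $H^2(J,\CC)$, then $D$ is torsion on the generic fiber of $\pi$.
\end{lemm}
\begin{proof}
Let $\overline J$ be a smooth projective compactification of $J$. The kernel of $H^2(\overline J,\QQ)\rightarrow H^2(J,\QQ)$ is spanned by boundary divisors, so some multiple $ND$, $N>0$, extends to an element of $\Pic^0(\overline J)$. The image of $H^1(\overline J,\CC)\rightarrow H^1(J_m,\CC)$ is fixed by monodromy, hence zero by (A). So $\Pic^0(\overline J)\rightarrow\Pic^0(J_m)$ is zero for all $m$, and $ND$ defines the zero section of $\Pic^0(J/M)$.
\end{proof}

The next lemma is all that we retain from rational equivalence.

\begin{lemm}\label{lesquare}
Let $D,D'\in\Pic(J)$ be odd, with $D^2=\lambda D'^2$ in $\CH^2(J)_\QQ$. Then, at every point of $M$ and for all $x,y\in\widehat X$,
$$\ell_D(x)\wedge\ell_D(y)=\lambda\,\ell_{D'}(x)\wedge\ell_{D'}(y)\ \ {\rm in}\ {\textstyle\bigwedge^4}V^*.$$
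\end{lemm}
\begin{proof}
Take cycle classes in Hodge cohomology. By Lemma \ref{lederham}, the element
$$\Theta=\ob_D^2-\lambda\,\ob_{D'}^2\in H^2(J,L^2\Omega^2_J)=\Gamma(\Omega_M^2\otimes\cH^{0,2})$$
maps to zero in $H^2(J,\Omega_J^2)$. Being $\iota$-invariant, it is the coboundary of an invariant class in $H^1(J,\Omega_J^2/L^2)$. Since $\iota$ acts by $-1$ on $H^1(J,\Omega_J^2/L^1)=\Gamma(\cH^{2,1})$, this class comes from $H^1(J,L^1/L^2)=\Gamma(\Omega_M\otimes\cH^{1,1})$. On this space, the coboundary is induced by $\nb$ (see \cite[Proposition 5.9]{voisinbook}). Hence $\Theta(m)$ is a sum of terms $\alpha\wedge\nb v\wedge u$, with $\alpha\in\Omega_{M,m}$, $v\in V$, $u\in V^*$.

Evaluation at $x$ and evaluation at $y$ are two tangent vectors to $M$ at $m$. On this pair, such a term takes the value
$$\big(\alpha(x)v(y)\,y-\alpha(y)v(x)\,x\big)\wedge u,$$
while $\ob_D^2$ takes the value $2\phi_D(x)\wedge\phi_D(y)$, up to a universal sign. It remains to multiply by $x\wedge y$.
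\end{proof}

\section{Proof of Theorem \ref{theomain}}
\subsection{The equation $\ell_\phi(x)\wedge\ell_\phi(y)=0$}

\begin{prop}\label{proplines}
Let $\phi\in\Omega_{M,m}\otimes V^*$ satisfy $\ell_\phi(x)\wedge\ell_\phi(y)=0$ for all $x,y\in\widehat X$. Then $\phi-\nb v$ has rank $\leq1$ for some $v\in V$.
\end{prop}
\begin{proof}
We first find $0\neq p\in V^*$ such that $x\wedge\phi(x)\wedge p=0$ on $\widehat X$. If $\ell_\phi=0$, any $p$ will do. Otherwise, the lines $\ell_\phi(x)$ are defined on a dense open subset of $X$, and they meet pairwise. Lines which meet pairwise are coplanar or concurrent. Ours are not coplanar, because $X$ spans $\PP^{g-1}$ and $g\geq4$. We take for $p$ their common point.

For $w\in V$, let $\phi_w=\langle\phi,w\rangle\in H^0(X,\cO(2))$. Contracting $x\wedge\phi(x)\wedge p=0$ with $w,w'\in p^\perp$ gives $w'\phi_w=w\phi_{w'}$. So the rational section $v=\phi_w/w$ of $\cO_X(1)$ does not depend on $0\neq w\in p^\perp$. Its polar divisor is contained in the base scheme $X\cap\{p\}$ of the linear system $p^\perp$. In case (i), it follows that $v$ has no pole. In case (ii), $v$ is a $1$-form with at most one pole, which is simple, so it has none by the residue theorem. Thus $v\in V$. The tensor $\phi-\nb v$ is annihilated by $p^\perp$, so it belongs to $\Omega_{M,m}\otimes p$.
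\end{proof}

\subsection{Closed forms of rank one}
Recall Hopf's lemma: if a bilinear map on $E\times E'$, where $E,E'$ are nonzero finite dimensional complex vector spaces, has no zero divisors, then its values span a space of dimension $\geq\dim E+\dim E'-1$.

\begin{lemm}\label{lehopf}
Let $\omega\in\Gamma(\Omega_M\otimes\cH^1)$ be closed. If $\ob$ has rank $\leq1$ everywhere, so does $\omega$.
\end{lemm}
\begin{proof}
It suffices to work near a general point $m$. There we can write $\ob=\alpha\otimes p$, with $\alpha$ nowhere zero and $p$ possibly zero. If $\xi,\eta$ are vector fields in $\ker\alpha$, then $\omega(\xi)$ and $\omega(\eta)$ are sections of $\cH^{1,0}$, and closedness gives
$$\nb_\xi\,\omega(\eta)-\nb_\eta\,\omega(\xi)=\alpha([\xi,\eta])\,p.$$
At the point $m$, let $I=\omega(\ker\alpha)\subset V$ and $r=\dim I$. The space $T_0=\ker\alpha\cap\ker\omega$ has codimension $r+1$ in $T_{M,m}$. Taking $\eta(m)\in T_0$ and pairing the identity with $p^\perp$, we see that the products $I\cdot p^\perp\subset\Omega_{M,m}$ vanish on $T_0$. If $r>0$, Hopf's lemma gives $r+g-2\leq r+1$, contradicting $g\geq4$. So $\omega$ vanishes on $\ker\alpha$.
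\end{proof}

\begin{prop}\label{propwronski}
A closed form $\omega\in\Gamma(\Omega_M\otimes\cH^1)$ of rank $\leq1$ everywhere is zero.
\end{prop}
\begin{proof}
Suppose that $\omega\neq0$, and put $n=2g$. After shrinking $M$, there is an algebraic vector field $\partial$ such that $\omega(\partial)$ vanishes nowhere. Set
$$\beta_1=\omega(\partial),\qquad\beta_{j+1}=\nabla_\partial\beta_j,\qquad W=\det(\beta_1,\ldots,\beta_n),$$
where the determinant refers to the flat volume form given by the polarization. The sections $\beta_j$ and the function $W$ are algebraic.

On a small analytic open set, trivialize $\cH^1$ by flat sections. Then $\omega$ is the differential of a holomorphic map to $\CC^n$ of constant rank $1$. So $\omega=c'(t)\,dt$, where $t$ is a holomorphic submersion to a disc and $c$ is a curve in $\CC^n$. By the chain rule, $\beta_j$ equals $(\partial t)^jc^{(j)}(t)$ modulo $c'(t),\ldots,c^{(j-1)}(t)$, whence
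\begin{equation}\label{eqW}
W=(\partial t)^{n(n+1)/2}\,\det\big(c'(t),\ldots,c^{(n)}(t)\big).
\end{equation}
If the Wronskian on the right vanished identically, $c'$ would stay in a fixed hyperplane. By analytic continuation, the values of $\omega$ on the universal cover of $M$ would span a proper nonzero subspace stable under monodromy, contradicting (A). Hence $W\neq0$.

By (\ref{eqW}), replacing $\partial$ by $h\partial$ multiplies $W$ by $h^{n(n+1)/2}$. Shrinking $M$ so as to extract a root of $W$, we can therefore assume that $W=1$. Then (\ref{eqW}) shows that $\partial t$ is a nowhere vanishing function of $t$. Changing the parameter $t$, we get locally
$$\partial t=1,\qquad\beta_j=c^{(j)}(t)\ \ \hbox{for all }j.$$
Now $\beta_1,\ldots,\beta_n$ is an algebraic frame of $\cH^1$, so
$$\beta_{n+1}=a_1\beta_1+\cdots+a_n\beta_n,$$
where the $a_j$ are algebraic functions on $M$ which are locally functions of $t$.

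Assume first that all the $a_j$ are constant. Then $\nabla_\partial$ preserves the $\CC$-span of $\beta_1,\ldots,\beta_n$, and has an eigenvector $e$ there. Locally $e$ is a function of $t$ with $e'=\mu e$, so it is $\exp(\mu t)$ times a flat section. Thus $e$ spans a flat line subbundle of $\cH^1$, contradicting (A).

Assume now that some $a_j$ is not constant, and let $Z$ be a connected component of a general fiber of $a_j$. This is a smooth algebraic hypersurface on which $t$ is locally constant. So $\beta_1,\ldots,\beta_n$ is a flat frame on $Z$, and the monodromy on $Z$ is trivial. The period map of $Z$ then lifts to the Siegel space, a bounded domain. Bounded holomorphic functions on $Z$ extend to a smooth compactification, so this map is constant. By (B), all the products $vw\in\Omega_{M,m}$, for $m\in Z$, then lie in the conormal line of $Z$. This is absurd, as $\dim vV=g$ for $v\neq0$.
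\end{proof}

\begin{coro}\label{corokey}
Let $\omega\in\Gamma(\Omega_M\otimes\cH^1)$ be closed. Assume that $\ob(m)$ satisfies the hypothesis of Proposition \ref{proplines} for every $m\in M$. Then $\omega\in\nabla\Gamma(\cH^{1,0})$ after shrinking $M$.
\end{coro}
\begin{proof}
The pairs $(m,v)$ with ${\rm rank}\,(\ob(m)-\nb v)\leq1$ form a closed algebraic subset of the total space of $\cH^{1,0}$. It maps onto $M$ by Proposition \ref{proplines}, so it has an algebraic section $v$ after shrinking $M$. The closed form $\omega-\nabla v$ has rank $\leq1$ by Lemma \ref{lehopf}, and vanishes by Proposition \ref{propwronski}.
\end{proof}

\subsection{Proof of Theorem \ref{theomain}}
\begin{proof}
By Lemma \ref{lecompare}, it suffices to consider squares on a very general fiber $J_s$, $s\in S$. The universal family is defined over $\overline\QQ$. If $s$ lies on no proper subvariety defined over $\overline\QQ$, it gives an embedding $\overline\QQ(S)\subset\CC$. The fields $\CC$ and $\overline{\CC(S)}$ are then isomorphic over $\overline\QQ(S)$, being algebraically closed of the same transcendence degree. Such an isomorphism identifies $J_s$ with the geometric generic fiber, compatibly with $\Pic^0$ and with Chow rings.

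So let $D$ be an element of $\Pic^0$ of the geometric generic fiber, with $D^2=0$. The divisor $D$ and the relations $\iota^*D=-D$ and $D^2=0$ are defined over a finite extension of $\CC(S)$. For a suitable $M$, they spread out to an odd $D\in\Pic(J)$ with $D^2=0$ in $\CH^2(J)_\QQ$. By Lemma \ref{lesquare} and Corollary \ref{corokey}, we have $\omega_D\in\nabla\Gamma(\cH^{1,0})$ after shrinking $M$. Then $[D]=0$ by (\ref{eqclass}), and Lemma \ref{letorsion} concludes the proof.
\end{proof}

\begin{rema}\label{remag3}{\rm
The theorem fails for $g=3$, a case left undecided in \cite[Remark 3.21]{voisin}. Let $C$ be a smooth plane quartic. Restricting the diagonal of $\PP^2$ to $C\times C$ gives the Faber--Pandharipande relation $K_C\times K_C=4\Delta_*K_C$. If $p,q$ are the contact points of a bitangent, then $K_C=2p+2q$ and the relation reads $4(p-q)\times(p-q)=0$. So $(p-q)^2=0$ in $\CH^2(J(C))_\QQ$ by Lemma \ref{lecompare}. The smooth quartics $x_2G=x_0^2(x_0-tx_1)^2$, with $G$ a cubic and $t\in\CC$, have the bitangent $x_2=0$ and form an irreducible family dominating $\mathcal{M}_3$ and $\mathcal{A}_3$. On this family, the section $p-q$ vanishes exactly when $t=0$. A torsion section vanishing somewhere vanishes everywhere, so $p-q$ has infinite order on a very general member.}
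\end{rema}

\section{Proof of Theorem \ref{theopirola}}\label{secpirola}
Let $F=\CC(\mathcal{M}_4)$ and let $C_F$ be the generic curve. A rational section of the Kummer fibration is given by an element $\gamma\in\Pic^0(C_{\overline F})$ whose Galois conjugates belong to $\{\gamma,-\gamma\}$. We fix such a $\gamma$.

Let $Q=\PP^1\times\PP^1$, and let $k\supset F$ be the function field of the vector space $H^0(Q,\cO(3,3))$. Then $C_k$ is the generic curve of bidegree $(3,3)$ on $Q$. The pencils $h_1,h_2$ are defined over $k$, and the canonical class is $K=h_1+h_2$. The next two statements are variants of \cite[Lemma 2.1]{verni} and \cite[Proposition 4.2]{voisin}.

\begin{lemm}\label{lechow}
The group $\CH^*(C_k\times C_k)$ is generated by restrictions of classes on $Q\times Q$ and by $\Delta$, $\Delta_*h_1$, $\Delta_*h_2$.
\end{lemm}
\begin{proof}
The surface $C_k\times C_k$ is the generic fiber over $H^0(Q,\cO(3,3))$ of the variety of triples $(f,x,y)$ with $f(x)=f(y)=0$. This variety is a vector bundle over the diagonal of $Q\times Q$, and also over its complement. Apply homotopy invariance and the localization sequence.
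\end{proof}

\begin{prop}\label{proplambda}
There is a $\lambda\in\QQ$ such that $\gamma^2=\lambda\gamma_P^2$ in $\CH^2(J(C_{\overline F}))_\QQ$.
\end{prop}
\begin{proof}
Rational Chow groups inject under field extensions, so we can work over $\overline k\supset\overline F$. The class $\gamma\times\gamma$ is invariant under ${\rm Aut}(\overline k/F)$. In particular it descends to $k$ with $\QQ$-coefficients, and Lemma \ref{lechow} applies to it. The exchange of the factors of $Q$ gives an element of ${\rm Aut}(\overline k/F)$ which fixes $K$ and changes the sign of $\gamma_P$. Averaging, we find that $\gamma\times\gamma$ is a rational combination of $K\times K$, $\gamma_P\times\gamma_P$ and $\Delta_*K$.

The normal bundle of the curve in $Q$ is $3K$. Restricting the diagonal of $Q$ thus gives, by the excess intersection formula,
$$3\Delta_*K=h_1\times h_2+h_2\times h_1=\tfrac12(K\times K-\gamma_P\times\gamma_P).$$
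So $\gamma\times\gamma=\lambda\,\gamma_P\times\gamma_P+\lambda'K\times K$. Taking degrees gives $\lambda'=0$, and we conclude by Lemma \ref{lecompare}.
\end{proof}

We now use Section \ref{secreview} in case (ii), with $g=4$. We choose $M$ so that $\gamma$ and $\gamma_P$ spread out to odd divisors on $J$ with $\gamma^2=\lambda\gamma_P^2$ in $\CH^2(J)_\QQ$. We can also assume that the curves lie on smooth quadrics, that the universal curve over $M$ carries $h_1$, $h_2$ and a section, and that $\gamma_P$ restricts to $h_1-h_2$ under the resulting Abel--Jacobi embedding.

\subsection{The equation $\ell_\phi(x)\wedge\ell_\phi(y)=\kappa\,\tau(x)\wedge\tau(y)$}
Fix $m\in M$, and let $C=X\subset\PP(V^*)=\PP^3$ be the corresponding curve. A local coordinate $z$ on $C$ gives a lift $x(z)\in V^*$, defined by $w=\langle x(z),w\rangle\,dz$ for $w\in V$. A prime will denote $d/dz$. Both $\ell_\phi$ and
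$$\tau(x):=x\wedge x'$$
are then global sections of $K_C^{\otimes3}\otimes\bigwedge^2V^*$, and $\tau(x)$ represents the tangent line to $C$ at $x$. The invariant of $\gamma_P$ is computed in \cite{griffiths}, \cite{verni}. We need only the following property, which we check directly.

\begin{lemm}\label{legammaP}
One has $\ell_{\gamma_P}(x)\wedge\ell_{\gamma_P}(y)=\kappa\,\tau(x)\wedge\tau(y)$ for some constant $\kappa\neq0$.
\end{lemm}
\begin{proof}
We neglect the universal nonzero constants coming from sign and duality conventions. Let $z$ be a coordinate on a disc centered at $o\in C$, and let $x=x(0)$. A function $f$ on the punctured disc has a class $[f]\in H^1(\cO_C)=V^*$, given by $w\mapsto{\rm Res}_o(fw)$. For example, $[z^{-1}]=x$.

Evaluation at $x$ is the tangent vector to $M$ given by the Schiffer variation $C_\epsilon$. It is obtained by gluing the trivial first order deformations of the disc and of $C\setminus\{o\}$ by $1+\epsilon z^{-1}\partial_z$. A line bundle $L$ on $C_\epsilon$ is a trivial deformation on each of these Stein pieces. In a frame of $L_{\mid C}$ on the disc, its gluing map reads $1+\epsilon(z^{-1}\partial_z+f_L)$. The function $f_L$ is additive under tensor products, and a change of frame changes $[f_L]$ by a multiple of $x$.

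For $L=h_1-h_2$, which has degree $0$, we can use flat local frames of $L_{\mid C}$. The transition functions of $L$ are then constant, apart from the factor $1+\epsilon f_L$. So the class of $L$ in $H^1(C,\Omega_{C_\epsilon\mid C})$ is the image of $[f_L]\,d\epsilon$. By Lemma \ref{lederham}, it is also the image of $\phi_{\gamma_P}(x)\,d\epsilon$. The kernel of $H^1(\cO_C)\rightarrow H^1(C,\Omega_{C_\epsilon\mid C})$ is $\CC x$ by (B). Hence
$$\phi_{\gamma_P}(x)\equiv[f_{h_1}]-[f_{h_2}]\quad{\rm mod}\ \CC x.$$

Choose frames of $h_1,h_2$ on the disc with product $dz$. Since $V=H^0(h_1)\otimes H^0(h_2)$, we have $x(z)=a(z)\otimes b(z)$, where $a,b$ are the evaluations in these frames. Every $s\in H^0(h_1)$ extends to $C_\epsilon$, because $h^0(h_1)$ is constant on $M$. So $z^{-1}s'+f_{h_1}s$ is a coboundary, and its product with any section of $h_2$ has zero residue. This says that $[f_{h_1}]=-a'\otimes b$. Likewise $[f_{h_2}]=-a\otimes b'$.

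Setting $\tau_1=x\wedge(a'\otimes b)$ and $\tau_2=x\wedge(a\otimes b')$, we get
$$\ell_{\gamma_P}=\tau_2-\tau_1,\qquad\tau=\tau_1+\tau_2.$$
When nonzero, $\tau_1(x)$ and $\tau_2(y)$ represent lines of opposite rulings of the quadric. So $\tau_1(x)\wedge\tau_2(y)=0$ for all $x,y$, and the lemma follows.
\end{proof}

\begin{lemm}\label{lespan}
The values of $\tau$ span $\bigwedge^2V^*$.
\end{lemm}
\begin{proof}
In affine coordinates $(s,t)$ on the quadric, $x$ is proportional to $(1,s,t,st)$. Up to a common factor, the six coordinates of $\tau$ are then
$$s',\quad t',\quad st'+ts',\quad st'-ts',\quad s^2t',\quad t^2s'.$$
A linear relation among them reads $f_1(s)t'=f_2(t)s'$, with $\deg f_i\leq2$. It says that the regular vector field $f_1(s)\partial_s+f_2(t)\partial_t$ on $\PP^1\times\PP^1$ is tangent to $C$. As $H^0(C,T_C)=0$, this field vanishes along $C$, so $f_1=f_2=0$.
\end{proof}

\begin{prop}\label{propunique}
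Let $\kappa\neq0$. Up to sign, there is at most one section $\ell$ of the form $\ell_\phi$, with $\phi\in\Omega_{M,m}\otimes V^*$, such that $\ell(x)\wedge\ell(y)=\kappa\,\tau(x)\wedge\tau(y)$ for all $x,y$.
\end{prop}
\begin{proof}
We can assume $\kappa=1$. The wedge product is a nondegenerate symmetric form on $\bigwedge^2V^*$. Choose a basis $\tau(x_1),\ldots,\tau(x_6)$ of this space. The $\ell(x_i)$ have the same Gram matrix, so there is an isometry $\rho$ with $\rho(\ell(x_i))=\tau(x_i)$. For any $x$, the vector $\rho(\ell(x))-\tau(x)$ is orthogonal to this basis, hence $\rho(\ell(x))=\tau(x)$. The isometry $\rho$ preserves the Klein quadric, so it acts on the lines of $\PP^3$ as a collineation or as a correlation (see \cite[Lecture 10]{harris}).

Suppose that it is a collineation, given by $R\in{\rm GL}(V^*)$. As $x$ lies on $\ell(x)$, the point $Rx$ lies on $\tau(x)$. The vector field on $\PP^3$ defined by $R$ is thus tangent to $C$, and so vanishes along $C$. Hence $C$ lies in an eigenspace of $R$, so $R$ is scalar and $\ell=\pm\tau$. This means that $x'-\theta x=\pm\phi(x)$ for a local holomorphic function $\theta$. The local connections $d-\theta\,dz$ on $K_C$ then send every $w\in V$ to the global section $\pm\langle\phi,w\rangle$ of $K_C^{\otimes2}$. As $V$ generates $K_C$, they glue to a holomorphic connection on $K_C$. This is impossible, since $\deg K_C\neq0$.

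So $\rho$ is a correlation: there is a nondegenerate bilinear form $B$ on $V^*$ such that $\rho$ sends the lines through $x$ to the lines in the plane $B(x,\cdot)=0$. Therefore $B(x,x)=B(x,x')=0$ along $C$. By the first equation, the symmetric part of $B$ is a multiple of the unique quadric $q$ containing $C$. Since $q(x,x')=0$, the second equation says that the skew part of $B$ annihilates all the $\tau(x)$, so it is zero by Lemma \ref{lespan}. Thus $B$ is proportional to $q$. This determines the isometry $\rho$ up to sign, and hence also $\ell=\rho^{-1}\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{theopirola}}
\begin{proof}
The Galois group of $F$ acts on the $N$-torsion points through the whole of ${\rm Sp}(8,\mathbb{Z}/N)$. So a nonzero torsion point has more than two conjugates, and if $\gamma$ is torsion, it is zero. We assume from now on that $\gamma$ has infinite order. Then $\lambda\neq0$ by Theorem \ref{theomain}(ii), which was proved for the geometric generic fiber.

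By Lemmas \ref{lesquare} and \ref{legammaP} and Proposition \ref{propunique}, at each point of $M$ we have $\ell_\gamma=\mu\,\ell_{\gamma_P}$ for one of the two square roots $\mu$ of $\lambda$. Each of these two conditions is Zariski closed, so one value of $\mu$ works on all of $M$. Corollary \ref{corokey} applies to $\omega_\gamma-\mu\,\omega_{\gamma_P}$. After shrinking $M$, we get from (\ref{eqclass})
$$[\gamma]=\mu[\gamma_P]\ \ {\rm in}\ H^2(J,\CC).$$
Both $[\gamma]$ and $[\gamma_P]$ are rational classes, and $[\gamma]\neq0$ by Lemma \ref{letorsion}. So $\mu$ is rational. Applying Lemma \ref{letorsion} again, we obtain integers $N>0$ and $N'$ such that $N\gamma=N'\gamma_P$ in $\Pic^0(C_{\overline F})$.

It remains to prove integrality. As $\gamma_P$ is defined over $k$ and $\gamma$ has infinite order, no element of ${\rm Gal}(\overline k/k)$ sends $\gamma$ to $-\gamma$. So $\gamma$ is a $k$-point of the Jacobian. Over $k'=k(C_k)$, the curve has a tautological rational point $y$, so $\gamma$ is represented by a line bundle on $C_{k'}$. The group $\Pic(C_{k'})$ is a quotient of $\CH^1(C_k\times C_k)$, and Lemma \ref{lechow} gives
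$$\gamma=n_1h_1+n_2h_2+n_3y,\qquad n_i\in\mathbb{Z}.$$
Since $\gamma$, $h_1$ and $h_2$ are defined over $k$, the morphism $C_k\rightarrow\Pic^{n_3}(C_k)$, $y\mapsto n_3y$, is constant. This forces $n_3=0$. Finally $\deg\gamma=0$ gives $n_2=-n_1$, that is, $\gamma=n_1\gamma_P$.
\end{proof}

\begin{rema}{\rm
No nonzero multiple of $\gamma_P$ is Galois invariant, so Theorem \ref{theopirola} shows that $J\rightarrow\mathcal{M}_4$ has no nonzero rational section. The two points of any bisection are therefore opposite, hence of the form $\pm n\gamma_P$. This is the second formulation of the theorem in \cite{voisin}.}
\end{rema}

\begin{thebibliography}{99}
\bibitem{beauville} A. Beauville. Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne. Math. Ann. 273 (1986), 647--651.
\bibitem{bcfn} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo. A differential approach to Ax--Schanuel, I. arXiv:2102.03384.
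\bibitem{bloch} S. Bloch. Some elementary theorems about algebraic cycles on Abelian varieties. Invent. Math. 37 (1976), 215--228.
\bibitem{cnp} E. Colombo, J. C. Naranjo, G. P. Pirola. On the dimension of Voisin sets in the moduli space of abelian varieties. Math. Ann. 381 (2021), 91--104.
\bibitem{gg} M. Green, Ph. Griffiths. An interesting 0-cycle. Duke Math. J. 119 (2003), 261--313.
\bibitem{griffiths} Ph. Griffiths. Infinitesimal variations of Hodge structure. III. Determinantal varieties and the infinitesimal invariant of normal functions. Compositio Math. 50 (1983), 267--324.
\bibitem{harris} J. Harris. {\it Algebraic geometry. A first course}. Graduate Texts in Mathematics 133, Springer (1992).
\bibitem{katzoda} N. Katz, T. Oda. On the differentiation of De Rham cohomology classes with respect to parameters. J. Math. Kyoto Univ. 8 (1968), 199--213.
\bibitem{verni} M. Verni. Infinitesimal invariants of genus 4 curves and the Griffiths-Pirola cycle. arXiv:2607.12793.
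\bibitem{voisinsurf} C. Voisin. Variations de structure de Hodge et z\'ero-cycles sur les surfaces g\'en\'erales. Math. Ann. 299 (1994), 77--103.
\bibitem{voisinbook} C. Voisin. {\it Hodge theory and complex algebraic geometry. II}. Cambridge Studies in Advanced Mathematics 77, Cambridge University Press (2003).
\bibitem{voisinab} C. Voisin. Chow ring and gonality of general abelian varieties. Ann. H. Lebesgue 1 (2018), 313--332.
\bibitem{voisin} C. Voisin. On the Chow ring of very general abelian varieties and a question of Pirola. arXiv:2607.07053.
\bibitem{xue} H. Xue. A quadratic point on the Jacobian of the universal genus four curve. Math. Res. Lett. 22 (2015), 1563--1571.
\end{thebibliography}
\end{document}
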